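# ARBITRARY MAXIMAL ABELIAN SUBGROUPS OF SU(p,q) AND SUPERINTEGRABLE SYSTEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free motion on the complex hyperboloid of signature $(p,q)$ is reduced by an arbitrary maximal abelian subgroup of $SU(p,q)$. For all $p,q$, every such subgroup, and generic values of its momenta, the reduced system is maximally superintegrable. The integrals have order at most $8(p+q)-3$ in the enveloping algebra, and linear growth of this order cannot be avoided. Each system also has a complete set of commuting polynomial integrals. These statements hold in classical and in quantum mechanics. The one maximal abelian subgroup of $SU(2,2)$ that was previously excluded gives a Morse system.

## 1.- INTRODUCTION.

Free motion on the complex hyperboloid
$$\mathcal H:\quad \langle y,y\rangle\equiv y^\dagger Ky=1,\qquad y\in V=\mathbb C^N, \tag{1.1}$$
with $K=K^\dagger$ of signature $(p,q)$, $p\ge q$, $N=p+q\ge2$, can be reduced by fixing the momenta of a maximal abelian subalgebra (MASA) of $u(p,q)$. Del Olmo, Rodríguez and Winternitz did this first for Cartan subalgebras [1]. In Ref. 2 they extended the reduction to subalgebras satisfying three conditions: the dimension is $N$, the holomorphic vector fields are generically independent, and the matrices are pure imaginary in a suitable basis. The outcome is a Hamiltonian
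$$\tfrac12 g^{\mu\nu}p_\mu p_\nu+V(s) \tag{1.2}$$
on a real $O(p,q)$ hyperboloid.

The main result of Ref. 2 concerns $su(2,2)$, which has twelve classes of MASAs [3]. Eleven satisfy the three conditions. These were shown, case by case, to give maximally superintegrable systems with complete sets of commuting integrals. The twelfth was left out.

Later work treated families of $SO(p,q)$ systems and the two-dimensional cases [4], as well as non-Hermitian versions [5]. The related separable coordinates are studied in Refs. 6–8. In particular, every MASA of $su(p,1)$ occurs in such a coordinate system [8]. The problem list [9] asks which quadratic superintegrable systems arise in this way, and notes that abelian subalgebras of higher dimension appear when $p$ and $q$ are large. General theorems on the survival of integrability or superintegrability under reduction are available for compact groups [10] and for abelian reductive subgroups [11]. They do not cover MASAs containing nilpotent elements. Enveloping algebras are known to contain commutative subalgebras of maximal size [12], but here such a subalgebra must contain a prescribed MASA and remain complete on $T^*\mathcal H$.

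This article removes both the restriction to $su(2,2)$ and the three conditions. Let $n$ be the number of degrees of freedom after reduction by **any** MASA of **any** $su(p,q)$, at generic values of its momenta. We prove the following.

1. A nilpotent MASA either satisfies the conditions of Ref. 2 or gives a Morse Hamiltonian. This supplies the twelfth system for $su(2,2)$ (Theorem 1).
2. There are $2n-1$ independent integrals of order at most $8N-3$ (Theorem 2).
3. There are $n$ independent polynomial integrals in involution whose quantum operators commute (Theorem 3).
4. The bound in item 2 is optimal up to a constant factor (Theorem 4).

Several tools are borrowed. They are the dual pair $(GL(N),GL(2))$ [13], invariants defined by cross-sections [14], Rosenlicht's theorem [15], the subalgebra chains of Vergne and Thimm [16], and intermediate Casimir functions [17]. No classification of MASAs is needed.

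## 2.- THE GROUP SU(p,q) AND THE PHASE SPACE.

### 2.1.- The Free System.

We write $T^*\mathcal H$ as the set of pairs $(y,w)\in V\times V$ with
$$\langle y,y\rangle=1,\qquad \mathrm{Re}\langle y,w\rangle=0. \tag{2.1}$$
The canonical form is $\theta=2\,\mathrm{Re}\langle w,dy\rangle$ and the Hamiltonian is $H=\langle w,w\rangle$. Put
$$X=(y,w),\qquad Y=\varepsilon X^\dagger K,\qquad \varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{2.2}$$
Then $\theta=\mathrm{tr}(Y\,dX)$ up to an exact form. The complexification $P$ of $T^*V$ consists of all pairs $x=(X,Y)$ of complex $N\times2$ and $2\times N$ matrices. A function $F$ generates the flow $\dot X=\partial F/\partial Y$, $\dot Y=-\partial F/\partial X$.

Define
$$J=XY,\qquad L=YX,\qquad J_a=\mathrm{tr}(aJ),\quad a\in\mathrm{End}\,V. \tag{2.3}$$
The function $J_a$ generates the vector $a\cdot x=(aX,-Ya)$. For $a\in u(p,q)$ it is the usual momentum $2\,\mathrm{Re}\langle w,ay\rangle$. In general $\overline{J_a}=-J_{a^*}$, where $*$ is the adjoint with respect to $K$. With $^\circ$ denoting the traceless part, we have on $T^*\mathcal H$
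$$H=\det L^\circ=\tfrac14(\mathrm{tr}J)^2-\tfrac12\mathrm{tr}J^2 . \tag{2.4}$$

The entries of $L$ generate the action $(X,Y)\mapsto(Xg,g^{-1}Y)$ of $GL(2)$. By the first fundamental theorem of invariant theory [13], its invariants of bidegree $(d,d)$ in $(X,Y)$ are the polynomials of degree $d$ in $J$.

The constraints (2.1) fix entries of $L^\circ$. Moreover, the set $\langle y,y\rangle>0$ in $T^*V$ is the product of $T^*\mathcal H$ with the connected triangular subgroup of $SL(2,\mathbb R)$. Hence brackets and functional independence of polynomials in $J$ can be computed on $P$.

### 2.2.- Maximal Abelian Subalgebras.

Adding $iI$ to a MASA of $su(p,q)$ gives a MASA $M$ of $u(p,q)$. Put $A=M\oplus iM$. The centralizer of $A$ in $\mathrm{End}\,V$ is $*$-stable, and its skew part is $M$ by maximality. So $A$ is its own centralizer. In particular, it is an associative algebra.

Decompose it into local algebras:
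$$A=\bigoplus_{\alpha=1}^mA_\alpha,\qquad V=\bigoplus_{\alpha=1}^mV_\alpha,\qquad A_\alpha=\mathbb CI\oplus\mathfrak n_\alpha, \tag{2.5}$$
where $\mathfrak n_\alpha$ is nilpotent. We call the summands *blocks* and write $\nu_\alpha=\dim V_\alpha$. The involution $*$ permutes the blocks. If $\nu_\alpha\ge2$, then $\mathfrak n_\alpha\neq0$ by maximality.

Correspondingly $P=\prod P_\alpha$ and $L=\sum L_\alpha$, with $L_\alpha=Y_\alpha X_\alpha$. Given a nonzero vector $v_\alpha$ and a nonzero covector $\psi_\alpha$ of the block, both annihilated by $\mathfrak n_\alpha$, we set
$$\xi_\alpha=\psi_\alpha X_\alpha,\qquad \eta_\alpha=Y_\alpha v_\alpha . \tag{2.6}$$
These are a row and a column of length two, invariant under $I+\mathfrak n_\alpha$. The determinant of two rows, or of two columns, is denoted by $\wedge$.

## 3.- REDUCTION BY AN ARBITRARY MASA.

### 3.1.- The Classical Reduction.

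Let $\mu:T^*\mathcal H\to M^*$ have components $J_a$. Let $\rho$ be its maximal rank, which is the generic dimension of $A\cdot x$. Where the rank equals $\rho$, a level $\mu=k$ is smooth and is foliated by the orbits of $\exp M$. The local spaces of leaves are symplectic, of dimension $2n$, where
$$n=2N-1-\rho. \tag{3.1}$$
They carry the reduced system. Under the conditions of Ref. 2 we have $\rho=N$, and the system is (1.2), up to normalization.

An *invariant of order $d$* will mean a polynomial of degree $d$ in $J$ that Poisson commutes with all $J_a$, $a\in A$. It has degree $d$ in the momenta, commutes with $H$, and is globally defined on $\mu^{-1}(k)/\exp M$. The *rank* of a family of functions is the dimension spanned by their differentials. A family of invariants that contains the $J_a$ and has rank $\rho+j$ gives $j$ independent reduced integrals.

Call a Zariski open subset of $P$ *large* if it meets every quadric $\mathrm{tr}L=\kappa$, $\kappa\in\mathbb C$. These quadrics are irreducible, so finite intersections of large sets are large. A nonempty Zariski open set is large if it is stable under one of the three families
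$$Y\mapsto Y+c\,\psi,\qquad X\mapsto X+v\,c^T,\qquad X\mapsto Xg. \tag{3.2}$$
Here $\psi\ne0$ and $v\ne0$ are fixed, while $c\in\mathbb C^2$ and $g\in GL(2)$ vary. Indeed, at a generic point each family changes $\mathrm{tr}L$ arbitrarily.

A rank attained by invariants on a large set is attained on a dense open subset of $T^*\mathcal H$. The same holds on each level of $\mathrm{tr}L$, including the level zero that describes $SU(p,q)/U(p-1,q)$. Semialgebraic maps are locally trivial over generic values [18]. The rank is therefore attained densely on $\mu^{-1}(k)$ for all $k$ outside a subset of lower dimension of the image of $\mu$. Such $k$ are called generic.

### 3.2.- The Quantum Operators.

For a polynomial $f$ on $P$, let $\hat f$ be the differential operator on $V$ obtained by Weyl ordering. The exact rule $[\hat J_b,\hat f]=i\widehat{\{J_b,f\}}$ holds because $J_b$ is quadratic.

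**Lemma 1.** *Let $B\subset\mathrm{End}\,V$ be a subspace closed under products. Let $f$ be a polynomial of degree $d$ in the $J_b$, $b\in B$. Then $\hat f$ is a polynomial of degree at most $d$ in the $\hat J_b$, $b\in B$. If a polynomial $g$ satisfies $\{J_b,g\}=0$ for all $b\in B$, then $\{f,g\}=0$ and $[\hat f,\hat g]=0$.*

*Proof.* The Moyal series shows that the Weyl symbol of $\hat J_b\hat f$ is
$$J_bf+c_1\{J_b,f\}+c_2D_bf,\qquad D_b=\sum_{i,j,\sigma}b_{ij}\frac{\partial^2}{\partial X_{i\sigma}\,\partial Y_{\sigma j}},$$
with constants $c_1,c_2$. On one factor $J_a$, the operator $D_b$ gives $2\,\mathrm{tr}(ab)$. When its derivatives fall on two factors $J_a,J_{a'}$, it gives $J_{aba'+a'ba}$. Both correction terms are thus polynomials in the same generators, of degree at most $\deg f$. The first claim follows by induction on the degree. The second follows because $\hat g$ commutes with every $\hat J_b$. ∎

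For $a\in u(p,q)$, the operator $i\hat J_a$ is the vector field of $a$, which is tangent to $\mathcal H$. Apply Lemma 1 with $B=\mathrm{End}\,V$. Each invariant $f$ then gives an operator on $\mathcal H$ that comes from the enveloping algebra, has leading symbol $f$, and commutes with $M$ and with $\hat H$. Here $\hat H=-\tfrac14\Delta_{\mathcal H}+\text{const}$, where $\Delta_{\mathcal H}$ is the Laplace–Beltrami operator.

These operators act on the distributions satisfying $\hat J_a\Psi=k(a)\Psi$, $a\in M$. They are the integrals of the reduced quantum system. Their independence means independence of their symbols.

## 4.- THE REDUCED HAMILTONIANS FOR NILPOTENT MASAs.

**Theorem 1.** *Let $A=\mathbb CI\oplus\mathfrak n$ have one block, and let $\lambda$ be the dimension of the common kernel of $\mathfrak n$.*

*(a) If $\lambda=1$, the three conditions of Ref. 2 hold.*

*(b) If $\lambda\ge2$ and $k$ is generic, the reduced phase space has local canonical coordinates, including two pairs $(u,p_u)$ and $(\varphi,p_\varphi)$, in which*
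$$H=-\left(\tfrac14p_u^2+e^{-4u}-p_\varphi e^{-2u}\right). \tag{4.1}$$
*For the MASA $M_{12}$ of $su(2,2)$ we have $n=2$, and these coordinates are global, with $\varphi$ taken modulo $\pi$.*

*Proof.* The common kernel equals $(\mathfrak nV)^\perp$.

(a) Here $\mathfrak nV$ is a hyperplane. By Nakayama's lemma, $Ay=V$ for every $y\notin\mathfrak nV$. Since $A$ is commutative, $a\mapsto ay$ is then bijective. This gives the first two conditions. The form $\langle\,,\rangle$ is real on the real subspace $iMy$, which is stable under $iM$. A basis of this subspace gives the third condition.

(b) For $v,v'$ in the kernel, the operator $v\langle v',\cdot\rangle$ commutes with $A$, so it lies in $A$. It is not invertible, hence it is nilpotent. Thus the kernel is isotropic.

Choose independent $v_1,v_2$ in the kernel. Let $g$ be the matrix with rows $(\langle v_i,y\rangle,\langle v_i,w\rangle)$. The entries of $g\varepsilon g^\dagger$ are of the form $J_a$ with $a\in A$, so they are fixed by $k$. For generic $k$ this matrix is invertible, and a change of the basis $v_1,v_2$ gives $g\varepsilon g^\dagger=\varepsilon$. Then $g$ is a phase times a real matrix with columns $s,t$, where $s\wedge t=1$.

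With $\mathbf n=(\cos\varphi,\sin\varphi)^T$ and $\mathbf n'=d\mathbf n/d\varphi$, define
$$s=e^u\mathbf n,\qquad t=e^{-u}(\mathbf n'+b\,\mathbf n),\qquad p_u=-2be^{-2u},\qquad p_\varphi=|t|^2+H|s|^2. \tag{4.2}$$
Solving the last equation for $H$ gives (4.1). It remains to show that the four variables are canonical.

The entries of $g$, $\bar g$ and $L$ are invariant under $I+\mathfrak n$. Those of $g$ and $\bar g$ Poisson commute by isotropy, and $L$ acts on them linearly. So together they span a Lie algebra whose structure constants do not depend on $N$ or $M$. The constraints (2.1), the generator of $iI$ and the variables (4.2) are expressed through these entries by fixed formulas. It therefore suffices to compute the brackets for $M_{12}$, where all admissible values of $g$ and $L$ occur.

In that case write $y=(\omega,\pi)$ and $w=(\omega',\pi')$, with $\langle y,y\rangle=\omega^\dagger\pi+\pi^\dagger\omega$ and $g=(\pi,\pi')$. The group acts by phases and by $\omega\mapsto\omega+iB\pi$, $B=B^\dagger$. Use the phase to make $g=(s,t)$, and write $(\omega,\omega')=\frac12Zg$. Exactly one translation makes $Z$ Hermitian.

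Now $X^\dagger KX=g^TZg$. Hence $\mathrm{Im}\,Z$ is fixed by $\mathrm{tr}L$, and $Q=\mathrm{Re}\,Z$ satisfies $g^TQg=\mathrm{diag}(1,H)$. So $(u,\varphi,b,H)$ parametrize the whole reduced space, up to the remaining sign of $g$. We have $Qs=e^{-u}(\mathbf n-b\mathbf n')$ and $Qt=He^u\mathbf n'$. Therefore
$$\theta=t^TQ\,ds+t^Td(Qs)=p_\varphi\,d\varphi-e^{-2u}db=p_\varphi\,d\varphi+p_u\,du-d(be^{-2u}).$$
The variables are canonical. For general $M$, the Darboux theorem completes them to local canonical coordinates. ∎

The twelfth system has the integrals $p_\varphi$ and
$$I_\pm=e^{\pm2i\varphi}\left(2e^{-2u}-p_\varphi\pm ip_u\right), \tag{4.3}$$
with $\{I_+,I_-\}=4ip_\varphi$ and $4H=p_\varphi^2-I_+I_-$. Thus $M_{12}$ produces the Morse potential together with its known $sl(2,\mathbb R)$ potential algebra [19].

## 5.- SUPERINTEGRABILITY OF THE REDUCED SYSTEMS.

### 5.1.- Maximal Sets of Integrals.

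**Theorem 2.** *Let $M$ be any MASA of $u(p,q)$, and put $\nu=\max\nu_\alpha\le N$. On a large set, the differentials of the invariants of order at most $8\nu-3$ have common kernel*
$$A\cdot x\ \oplus\ sl(2)\cdot x , \tag{5.1}$$
*of dimension $\rho+3$. Hence, for generic $k$, the classical and quantum reduced systems have $2n-1$ independent integrals of order at most $8\nu-3$.*

*Proof.* Put $D=4\nu-2$.

*Step 1: the action of $A$.* We construct polynomials of bidegrees $(j,j)$, $j\le D$, that are invariant under the group $A^\times$ of units and whose differentials have common kernel $A\cdot x$. It suffices to treat one block, and we drop the index $\alpha$.

Take a point $x_0=(X_0,Y_0)$ at which $\xi\neq0$, $\eta\ne0$, and the three maps
$$a\mapsto aX,\qquad a\mapsto Ya,\qquad a\mapsto(aX,Ya)$$
have maximal rank. These conditions are stable under $X\mapsto Xg$, so they define a large set. Let $r,r'$ be the first two ranks. Both columns of each element of $\mathfrak nX$ lie in $\mathfrak nV\neq V$, so $r\le2\nu-1$. Likewise $r'\le2\nu-1$. The annihilators $\mathrm{Ann}\,X$ and $\mathrm{Ann}\,Y$ in $A$, and their sum $\mathcal I(x)$, have constant dimension near $x_0$.

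Choose complements $A'$, $A''$, $A'''$ to these three ideals at $x_0$, each containing $I$. Choose linear maps $\Phi,\Phi'$ to $\mathbb C^r,\mathbb C^{r'}$ that are bijective on $AX_0$ and $Y_0A$, respectively. For $x$ near $x_0$, define $a\in A'$, $b\in A''$, $c\in A'''$ by
$$\Phi(aX)=\Phi(X_0),\qquad \Phi'(Yb)=\Phi'(Y_0),\qquad c\equiv ab \pmod{\mathcal I(x)}. \tag{5.2}$$
At $x_0$ all three equal $I$.

Replacing $x$ by $(uX,Yu^{-1})$, $u\in A^\times$, preserves $AX$, $YA$ and the three ideals. It replaces $a$ by $au^{-1}$ modulo $\mathrm{Ann}\,X$, and $b$ by $ub$ modulo $\mathrm{Ann}\,Y$. So the components of $aX$, $Yb$ and $c$ are rational $A^\times$-invariant functions.

Suppose that their differentials at $x_0$ vanish on $(\delta X,\delta Y)$. Then
$$\delta X=-\delta a\,X_0,\qquad \delta Y=-Y_0\,\delta b,\qquad \delta a+\delta b\in\mathcal I(x_0).$$
The last relation holds because $c-ab$ lies in $\mathcal I(x)$ and vanishes at $x_0$. Write $\delta a+\delta b=z+z'$ with $zX_0=0$ and $Y_0z'=0$. Then $(\delta X,\delta Y)=(z-\delta a)\cdot x_0$, as required.

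We next bound the degrees. By Cramer's rule, $a$ has numerator of degree $r-1$ and denominator of degree $r$ in $X$. The same holds for $b$, with $r'$ and $Y$. The element $c$ is determined by the linear system
$$c+z+z'=ab,\qquad \Phi(zX)=0,\qquad\Phi'(Yz')=0$$
in the unknowns $c\in A'''$ and $z,z'\in A$. Its rows are independent at $x_0$. Of these rows, $r$ are linear in $X$, $r'$ are linear in $Y$, and the rest are constant. Apply Cramer's rule to a maximal minor that is nonzero at $x_0$. Each of our functions is then a ratio $f/g$ of bihomogeneous polynomials of degree at most $D$ in each of $X$ and $Y$, with $g(x_0)\neq0$.

Take $f$ and $g$ coprime. By unique factorization, $A^\times$ multiplies both by the same character. This character is trivial on the unipotent group $I+\mathfrak n$. On scalars it is determined by the difference of the two degrees. Multiply $f$ and $g$ by the same power of a component of $\xi$ or $\eta$, nonzero at $x_0$, so that the two degrees become equal. The resulting polynomials have the required properties.

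*Step 2: the action of $GL(2)$.* Return to the whole space $P$. Take $\xi,\eta$ from one block and put
$$Z_1=L^\circ,\qquad Z_2=(\eta\xi)^\circ,\qquad Z_3=[Z_1,Z_2]. \tag{5.3}$$
These matrices are $A^\times$-invariant, and $\det Z_3=\pm(\xi\wedge\xi L)(\eta\wedge L\eta)$. The two factors are nonzero polynomials, since $N\ge2$. They are unchanged by the first and the second family (3.2), respectively. So $\det Z_3\ne0$ on a large set.

On this set $Z_1,Z_2$ span a plane in $sl(2)$ that is nondegenerate for the trace form, with normal $Z_3$. No nonzero element of $sl(2)$ commutes with both. This shows that the sum (5.1) is direct and has dimension $\rho+3$.

Let a tangent vector $\delta$ be annihilated by the differentials of all invariants of order at most $2D+1$. It preserves the three numbers $\mathrm{tr}(Z_iZ_j)$, $i,j\le2$, so it acts on $(Z_1,Z_2)$ as an infinitesimal rotation. After subtracting an element of $sl(2)\cdot x$, we may assume $\delta Z_i=0$ for $i=1,2,3$.

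The $A^\times$-invariant polynomials of bidegree $(j,j)$ form an $SL(2)$-module, with integer spins $l\le j$. Each irreducible summand consists of the components of an equivariant map $x\mapsto F_x$ into the harmonic polynomials of degree $l$ on $sl(2)$. The coefficients of
$$F_x(t_1Z_1+t_2Z_2+t_3Z_3)$$
are invariants. For $j\le D$, the coefficients of degree at most one in $t_3$ have order at most $j+l+1\le2D+1$.

Thus the harmonic polynomial $\delta F$ vanishes on the plane $t_3=0$, together with its normal derivative. The Laplace equation then forces $\delta F=0$. By Step 1, $\delta\in A\cdot x$.

This proves (5.1). The rank is $4N-3-\rho=\rho+(2n-1)$. The space of invariants of each order is stable under complex conjugation, so real ones suffice. Section 3.2 gives the quantum operators. ∎

Under the conditions of Ref. 2, both $V$ and $V^*$ are free $A$-modules of rank one. The matrices $YaX$, $a\in A$, then determine a generic $x$ up to $A^\times$, so one may take $D=1$. The cubic invariants of Step 2 have squares that are Gram determinants of quadratic ones. Second order therefore suffices in that case, in agreement with Ref. 2.

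Theorem 2 fails for general abelian subalgebras. The span of $iI$ and $i\,\mathrm{diag}(0,1,\sqrt2)$ in $u(3)$ has the same invariants as the Cartan subalgebra. Their rank is $6$, whereas $7$ would be needed.

### 5.2.- Complete Sets of Commuting Operators.

**Theorem 3.** *For every MASA $M$ of $u(p,q)$ there is a family of real invariants, containing $H$ and the $J_a$, $a\in M$, such that:*

1. *its members Poisson commute, and their operators commute;*
2. *its rank on a large set is $2N-1=\rho+n$.*

*Hence, for generic $k$, the classical and quantum reduced systems are completely integrable.*

*Proof.* In each block we construct a commuting family of polynomials in $X_\alpha Y_\alpha$, of rank at least $2\nu_\alpha-1$. For $\nu_\alpha=1$ we take $\mathrm{tr}L_\alpha$. In Steps 1–3 we fix a block of dimension $\nu\ge2$ and drop the index $\alpha$.

*Step 1: a triangular algebra containing $\mathfrak n$.* Suppose first that the block is $*$-stable. Choose a maximal chain of isotropic subspaces $0=F_0\subset\dots\subset F_h$ with $\dim F_j=j$ and $\mathfrak nF_j\subset F_{j-1}$.

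Then $\mathfrak n$ acts trivially on $V'=F_h^\perp/F_h$. Otherwise $\mathfrak nV'$ would contain a nonzero vector annihilated by $\mathfrak n$. Such a vector is orthogonal to $\mathfrak nV'$, hence isotropic, and it would extend the chain. In particular $h\ge1$.

Choose a basis $e_i$ adapted to the subspaces $F_j$ and $F_j^\perp$. Require that $\langle e_i,e_{\nu+1-i}\rangle=1$ for $i\le h$, that the middle vectors have norm $\pm1$, and that all other products vanish. Then $\mathfrak n$ lies in the $*$-stable algebra $R$ of strictly upper block triangular matrices with block sizes
$$(\underbrace{1,\dots,1}_h,\ \nu-2h,\ \underbrace{1,\dots,1}_h). \tag{5.4}$$

If two blocks are exchanged by $*$, triangularize $\mathfrak n$ in one of them. This gives (5.4) with $h=\lfloor\nu/2\rfloor$. In the other block we shall use the complex conjugate family.

Write $X_i$ for the rows of $X$ and $Y_i$ for the columns of $Y$. Put
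$$\xi=X_\nu,\qquad\eta=Y_1,\qquad\Delta=\xi\eta,\qquad d_j=X_j\wedge X_\nu .$$
The group $I+R$ preserves $\xi$, $\eta$ and $L$. If $h\ge2$, it also preserves $d_{\nu-1}$ and $Y_1\wedge Y_2$. If $h=1$, it preserves $d_j$ and $Y_j\wedge Y_1$ for $1<j<\nu$.

*Step 2: a chain from $\mathfrak n$ to $R$.* Refine $R\supset R^2\supset\cdots$ to a chain of ideals with one-dimensional quotients. Take these ideals $*$-stable when the block is. Adding $\mathfrak n$ to each and omitting repetitions gives associative algebras
$$\mathfrak n=R_0\subset R_1\subset\dots\subset R_t=R,\qquad \dim R_j/R_{j-1}=1.$$
Let $\mathcal C_j$ consist of the polynomials in the $J_b$, $b\in R_j$, that Poisson commute with all these $J_b$. By Lemma 1, all members of $\mathcal C=\bigcup\mathcal C_j$ commute, both as functions and as operators. The family $\mathcal C_0$ contains the $J_a$, $a\in\mathfrak n$.

Let $E_j=R_j\cdot x$, and let $\mathrm{Rad}\,E_j$ be the kernel of the symplectic form on $E_j$. We use Rosenlicht's theorem in the following form [15]: for a unipotent group acting on an irreducible affine variety, the polynomial invariants have transcendence degree equal to the codimension of a generic orbit.

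Apply it to $I+R_j$ acting on the closure of the image of $P_\alpha$ in $R_j^{\,*}$, the dual space of $R_j$. A vector $b\cdot x$ lies in $\mathrm{Rad}\,E_j$ exactly when $dJ_b$ vanishes along the orbit. At generic $x$, the Hamiltonian vectors of $\mathcal C_j$ therefore span $\mathrm{Rad}\,E_j$.

The sum $\Lambda_j=\sum_{i\le j}\mathrm{Rad}\,E_i$ is a maximal isotropic subspace of $E_j$. This is Vergne's argument [16], by induction from the isotropic space $E_0$. If $\mathrm{Rad}\,E_j\not\subset E_{j-1}$, then $\dim\Lambda_j$ grows by one, which is the most possible. Otherwise $E_{j-1}/\mathrm{Rad}\,E_j$ has codimension at most one in a symplectic space, so the maximal isotropic dimension does not grow. With $E=R\cdot x$ we obtain
$$\mathrm{rank}\,\mathcal C=\tfrac12(\dim E+\dim\mathrm{Rad}\,E). \tag{5.5}$$
The members of $\mathcal C$ do not depend on $Y_\nu$. By (3.2), their generic rank is attained on a large set.

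*Step 3: completion within the block.* We add $\mathrm{tr}L$ and $\frac12\mathrm{tr}L^2$, which commute with every $J_b$ of the block. Their flows give $\dot X=X$ and $\dot X=XL$. There are two cases.

*(i) $h\ge2$.* Consider the elements $b\in R$ supported in the first two rows and the last two columns. They form a space of dimension $4\nu-10$. At generic $x$, the equation $Yb=0$ forces the first $\nu-2$ columns of $b$ to vanish, and then $bX=0$ forces $b=0$. Thus $\dim E\ge4\nu-10$.

The independent functions $\Delta$ and $d_{\nu-1}(Y_1\wedge Y_2)$ belong to $\mathcal C_t$; the second is a $2\times2$ minor of $XY$. So $\dim\mathrm{Rad}\,E\ge2$, and (5.5) gives $\mathrm{rank}\,\mathcal C\ge2\nu-4$.

Add the function $\Xi=\xi L\eta$, which is an entry of $(XY)^2$. It is invariant under $I+R$, so Lemma 1 applies to it. Its flow gives $\dot X=X\eta\xi+e_1\xi L$. The three added functions move $(\xi,d_{\nu-1})$ with velocities
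$$(\xi,\ 2d_{\nu-1}),\qquad(\xi L,\ d_{\nu-1}\mathrm{tr}L),\qquad\Delta\,(\xi,\ d_{\nu-1}).$$
These are independent when $\Delta\,d_{\nu-1}(\xi\wedge\xi L)\ne0$, while $E$ does not move $(\xi,d_{\nu-1})$. The total rank is at least $2\nu-1$.

*(ii) $h=1$.* The same argument with the first row and the last column gives $\dim E=2\nu-3$. Since $\Delta\in\mathcal C_t$, we get $\mathrm{rank}\,\mathcal C\ge\nu-1$. Add the $\nu-2$ functions
$$C_j=d_j\,(Y_j\wedge Y_1)=(X_jY_j)\,\Delta-(X_jY_1)(X_\nu Y_j),\qquad1<j<\nu .$$
Let $B$ be the algebra spanned by $R$ and the diagonal matrices of the middle block. Each $C_j$ is a polynomial in the $J_b$, $b\in B$, and commutes with all of them. Lemma 1 applies again.

The flow of $C_j$ fixes $\xi$ and the $d_i$ with $1<i<\nu$, $i\ne j$, and gives $\dot d_j=\Delta d_j$. The two traces move $\xi$ independently when $\xi\wedge\xi L\neq0$. The total rank is at least $(\nu-1)+(\nu-2)+2=2\nu-1$.

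The polynomials $\Delta$, $d_j$ and $\xi\wedge\xi L$ do not depend on $Y_\nu$. So in both cases the rank is attained on a large set.

*Step 4: coupling the blocks.* Form a binary tree with the $m$ blocks as leaves. First join each pair exchanged by $*$, then join the resulting $*$-stable sets one at a time. For each of the $m-1$ internal vertices $S$, add the function $\frac12\mathrm{tr}L_S^2$, where $L_S=\sum_{\alpha\in S}L_\alpha$.

Put $V_S=\bigoplus_{\alpha\in S}V_\alpha$. The new function is a polynomial in the $J_b$, $b\in\mathrm{End}\,V_S$. It commutes with the $J_b$, $b\in\mathrm{End}\,V_T$, whenever $T\subset S$ or $T\cap S=\emptyset$. By Lemma 1 the whole family commutes, classically and as operators.

The functions of Steps 2 and 3 preserve every $L_\alpha$. The function attached to $S$ gives $\dot L_\alpha=[L_\alpha,L_S]$ for $\alpha\in S$. Suppose that a linear relation among the Hamiltonian vectors involves some internal vertex. Take a maximal such vertex $S$, with children $S'$ and $S''$. It is the only term of the relation that moves $L_{S'}$, and it does so with velocity $[L_{S'},L_{S''}]$.

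This commutator is nonzero on a large set. For instance, take $L_{S'}=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $L_{S''}=\begin{pmatrix}0&0\\1&\kappa\end{pmatrix}$, with $L_\alpha=0$ outside $S$. On a large set there is therefore no such relation, and the rank is at least
$$\sum_\alpha(2\nu_\alpha-1)+(m-1)=2N-1 .$$
This is the maximum for an involutive family on $T^*\mathcal H$.

The family contains the $J_a$ for $a\in\mathfrak n_\alpha$, and the $\mathrm{tr}L_\alpha$. Its span thus contains all $J_a$, $a\in A$. We may add $H$, which commutes with every $J_b$.

Finally, the span is stable under complex conjugation. In a $*$-stable block each $\mathcal C_j$ is stable, and $\Xi$ and the $C_j$ are real in the chosen basis. The traces are real or imaginary, and exchanged blocks carry conjugate families. Taking real and imaginary parts completes the proof. ∎

In particular, in every dimension and signature, each Hamiltonian (1.2) obtained as in Ref. 2 has, for generic coupling constants, $2N-3$ independent integrals and a complete set of $N-1$ integrals in involution. All of them are polynomial in the momenta.

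### 5.3.- The Order of the Integrals.

**Theorem 4.** *For each $d\ge1$ there is a MASA of $su(10d+23,\,10d+23)$ whose invariants of order at most $d$ give fewer than $2n-1$ independent reduced integrals.*

*Proof.* *Step 1: the MASA.* Let $S_j$ be the space of forms of degree $j$ in $z_1,z_2$, and put $r=5d+6$. Let $W=W_0\oplus W'\oplus W''\oplus W_2$, where
$$W_0=S_0\oplus S_1,\qquad W'=S_r,\qquad W''=S_1\oplus S_2,\qquad W_2=S_{r+1}.$$
Its dimension is $2r+11=10d+23$. Define two families of operators, each zero on the summands not mentioned.

- For $l\in S_1$, $T_l$ is multiplication by $l$, from $W_0$ to $W''$ and from $W'$ to $W_2$.
- For $(g,f)\in S_r\oplus S_{r-1}$, $U_{g,f}$ is the map $(a,b)\mapsto ga+fb$, from $W_0$ to $W'$ and from $W''$ to $W_2$.

Together with $I$ and $\mathrm{Hom}(W_0,W_2)$, they span a commutative algebra $B$. We check that $B$ is its own centralizer.

Let $C$ commute with $B$, and put $W_1=W'\oplus W''$. Commutation with $\mathrm{Hom}(W_0,W_2)$ shows that, after subtracting a scalar, $C$ annihilates $W_2$ and has image in $W_1\oplus W_2$. After subtracting an element of $\mathrm{Hom}(W_0,W_2)$, it maps $W_0$ to $W_1$, with components $C'$ and $C''$. The images of $W_0$ under the $T$'s and $U$'s span $W_1$, so $C$ maps $W_1$ to $W_2$.

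Commutation with $T_l$ reads $C(la,lb)=l\,C'(a,b)$. For $a=0$ the left side is symmetric in $l$ and $b$, so $C'(0,b)=fb$ for some $f$. Subtracting a suitable $U_{g,f}$ gives $C'=0$, and hence $C|_{W''}=0$.

Commutation with $U_{g,f}$ reads $C(ga+fb)=U_{g,f}C''(a,b)$. Taking $(a,b)=(1,0)$ and $f=0$ shows that $C|_{W'}$ is multiplication by some $l$. Subtracting $T_l$ gives $C|_{W'}=0$, and then $C''=0$. Thus the original $C$ lies in $B$.

It follows that the matrices $\mathrm{diag}(b,-b^\dagger)$, $b\in B$, form a MASA for $V=W\oplus W$ and $K=\begin{pmatrix}0&I\\I&0\end{pmatrix}$. We work in the first block.

*Step 2: a direction annihilated by all invariants of low order.* Let $x_1,x_2$ be the columns of $X$, with $W_0$-components $(a_i,l_i)$. Assume $a_2\ne0$ and put $l=l_1-a_1l_2/a_2$. The two components are independent exactly when $l\neq0$.

Given $Y$, choose $0\neq\chi\in S_{r-d}$ such that both rows of $Y$ vanish on $\chi S_d\subset W'$ and on $\chi S_{d+1}\subset W_2$. This imposes $4d+6$ linear conditions on $4d+7$ unknowns. For $\sigma\in S_d$, let $\delta_\sigma$ be the tangent vector that changes $x_1$ by $\chi\sigma\in W'$ and changes nothing else.

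We claim that $\delta_{l\tau}\in A\cdot x$ for $l\ne0$ and $\tau\in S_{d-1}$. Take $f=\chi\tau$ and $g=-l_2f/a_2$. Then $YU_{g,f}=0$, and $U_{g,f}X=(\chi l\tau,0)$ up to columns in $\chi S_{d+1}$. These columns are removed by subtracting an element of $\mathrm{Hom}(W_0,\chi S_{d+1})$, which $Y$ also annihilates. This proves the claim.

Let $F$ be an invariant of order at most $d$. Vary only $l_1$, and write $l=\beta_1z_1+\beta_2z_2$. Let $\theta_j$ be the derivative of $F$ along $\delta_\sigma$ for $\sigma=z_1^{d-j}z_2^j$. It is a polynomial of degree less than $d$ in $\beta_1,\beta_2$. The claim gives
$$\beta_1\theta_j+\beta_2\theta_{j+1}=0,\qquad 0\le j<d .$$
Hence $\beta_1^d\theta_0=(-\beta_2)^d\theta_d$, so $\beta_2^d$ divides $\theta_0$. Therefore $\theta_0=0$, and all $\theta_j$ vanish. Thus $dF(\delta_\sigma)=0$ for every $\sigma\in S_d$.

*Step 3: this direction is not in (5.1).* The form $\chi$ depends only on $Y$. At a generic point we can therefore choose $\sigma$ so that $l$ does not divide $\chi\sigma$.

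The vector $\delta_\sigma$ preserves $L$, $\xi$ and $\eta$, and hence the frame (5.3). If it belonged to (5.1), it would thus equal $b\cdot x$ for some $b\in B$. The $W_0$-components show that $b$ has no scalar part. The $W'$-components then give
$$a_1g+l_1f=\chi\sigma,\qquad a_2g+l_2f=0$$
for some $g,f$. This implies $\chi\sigma=lf$, a contradiction.

The common kernel is therefore strictly larger than (5.1) at generic points, and the rank is less than $\rho+2n-1$. ∎

## 6.- CONCLUSIONS.

Maximal superintegrability and complete integrability, established in Ref. 2 for eleven MASAs of $su(2,2)$, hold for all MASAs of all the algebras $su(p,q)$, in classical and in quantum mechanics. The order needed for a maximal set of integrals is always less than $8N$. By Theorem 4, it exceeds $(N-46)/20$ for suitable MASAs and infinitely many $N$.

The theorems concern generic values of $k$, and the quantum statements concern differential operators, not their self-adjoint extensions. Order is counted in the enveloping algebra, as in Ref. 2, so the generators of $M$ count as momenta. It may drop once they are replaced by numbers. We have not bounded the order of the commuting family in Theorem 3, and we do not claim that it comes from a separation of variables.

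## References.

[1] M.A. del Olmo, M.A. Rodríguez and P. Winternitz, J. Math. Phys. **34**, 5118 (1993).

[2] M.A. del Olmo, M.A. Rodríguez and P. Winternitz, *The conformal group SU(2,2) and integrable systems on a Lorentzian hyperboloid*, arXiv:hep-th/9407080.

[3] M.A. del Olmo, M.A. Rodríguez, P. Winternitz and H. Zassenhaus, Linear Algebra Appl. **135**, 79 (1990).

[4] J.A. Calzada, M.A. del Olmo and M.A. Rodríguez, J. Geom. Phys. **23**, 14 (1997); J. Math. Phys. **40**, 188 (1999).

[5] F. Correa, L. Inzunza and I. Marquette, arXiv:2304.01039.

[6] C.P. Boyer, E.G. Kalnins and P. Winternitz, SIAM J. Math. Anal. **16**, 93 (1985).

[7] A. Bolsinov, H.R. Dullin, V.S. Matveev and Y. Nikolayevsky, arXiv:2504.04999.

[8] *Separation of variables on pseudo-Kähler manifolds of constant holomorphic sectional curvature*, arXiv:2612.50166.

[9] A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev, arXiv:2611.39065, Section 8.3.

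[10] N.T. Zung, arXiv:math/0201087; B. Jovanović, arXiv:0812.4398; L. Fehér, arXiv:2409.19349.

[11] K. Jiang, G. Ma, I. Marquette, J. Zhang and Y.-Z. Zhang, arXiv:2605.14490. See also R. Campoamor-Stursberg, D. Latini, I. Marquette and Y.-Z. Zhang, arXiv:2211.04664.

[12] O. Yakimova, arXiv:2001.11493.

[13] R. Howe, Trans. Amer. Math. Soc. **313**, 539 (1989).

[14] E. Hubert and I.A. Kogan, J. Symbolic Comput. **42**, 203 (2007).

[15] V.L. Popov and E.B. Vinberg, *Invariant Theory*, in Algebraic Geometry IV, Springer, Berlin (1994), Sections 2 and 3.

[16] M. Vergne, C. R. Acad. Sci. Paris **270**, 173 (1970); A. Thimm, Ergodic Theory Dynam. Systems **1**, 495 (1981).

[17] M. Kapovich and J.J. Millson, J. Differential Geom. **44**, 479 (1996); A. Ballesteros and O. Ragnisco, J. Phys. A **31**, 3791 (1998).

[18] R.M. Hardt, Amer. J. Math. **102**, 291 (1980).

[19] Y. Alhassid, F. Gürsey and F. Iachello, Phys. Rev. Lett. **50**, 873 (1983); Ann. Phys. **148**, 346 (1983).
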